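\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\def\:{\colon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lra{\longrightarrow}
\def\ol{\overline}
\def\SS{\mathbb S}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\A{\mathcal A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{Eilenberg--Mac Lane splittings from ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $E_2$-ring spectrum in which $p=0$ is a wedge of suspensions of $H\F_p$. We extend this
theorem to ring spectra in which $p$ is only ramified. Let $p$ be odd and let $I$ be an
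ideal of $\pi_0R$. If $R$ is an $E_3$-ring and $p\in I^2$, or if $R$ is an $E_2$-ring and
$p$ lies in the Frobenius power $I^{[p]}$, then every $R$-module on which $I$ acts
trivially is such a wedge. For $3\leq n\leq\infty$ and maximal ideals with perfect residue
field, this is the exact condition on $\pi_0$ which forces a splitting over all
$E_n$-rings. We deduce obstructions to realizing level structures on Lubin--Tate formal
groups.
\end{abstract}

\maketitle

\section{Introduction}

The ring $\pi_0R$ usually says little about the Postnikov invariants of a ring spectrum
$R$. There is one classical exception. If $R$ is an $E_2$-ring and a prime $p$ is zero in
$\pi_0R$, then $R$ and all its modules are wedges of suspensions of $H\F_p$. This is due to
Steinberger \cite[III.4.1]{bmms}. It also follows from the theorem of Hopkins and Mahowald
that $H\F_p$ is the free $E_2$-ring with $p=0$, see \cite{mahowald} and
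\cite[\S4]{mnn}. It is not enough that $p$ be nilpotent: by work of Burklund
\cite{burklund}, the Moore spectrum $\SS/p^r$ is an $E_n$-ring when $r$ is large compared
with $n$.

Two problems arise when $p$ is ramified in $\pi_0R$. The first is to find the conditions
on $\pi_0R$ under which a splitting persists. Mao \cite{mao} and Krause and Nikolaus
\cite{kn} have versions of the Hopkins--Mahowald theorem for perfectoid rings and for
discrete valuation rings. These concern algebras over spherical Witt vectors, or over a
spherical polynomial ring on a uniformizer. The second problem, raised by Devalapurkar
\cite{dev}, is to decide when a ramified extension of $\pi_0$ can be realized by
$E_n$-rings. Schw\"anzl, Vogt and Waldhausen \cite{svw} found an obstruction to adjoining
roots of unity to the sphere as an $E_\infty$-ring. Devalapurkar, extending an argument of
Hopkins, excluded primitive $p$-th roots of unity from $K(h)$-local $H_\infty$-rings at
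odd primes.

In this article we solve a local form of the first problem for $n\geq3$ and odd $p$, and
we derive obstructions for the second. Our hypotheses are relations in $\pi_0R$. They may
involve any number of elements, and these elements carry no further structure. We assume
neither connectivity nor evenness.

\smallskip

Call a spectrum \emph{split} if it is a wedge of suspensions of $H\F_p$. For an ideal $I$,
let $I^{[q]}$ be the ideal generated by the $q$-th powers of its elements. An ideal
\emph{acts trivially} on a module if each of its elements acts by a null-homotopic module
map.

\begin{thm*}
Let $R$ be an $E_n$-ring, let $I\subseteq\pi_0R$ be an ideal, and let $J$ be given by one
of the following:
\begin{enumerate}
\item[(a)] $n\geq3$, $p$ is odd and $J=I^q$ for some $q\geq2$;
\item[(b)] $n\geq2$ and $J=I^{[q]}$, where $q=p$ for $p$ odd and $q=4$ for $p=2$.
\end{enumerate}
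If $p\in J$, then every $R$-module on which $J$ acts trivially is split.
\end{thm*}

The classical theorem is the case $I=0$. Part (a) has a converse.

\begin{thm*}
Let $3\leq n\leq\infty$. Let $A$ be a commutative ring and $\mathfrak m$ a maximal ideal
whose residue field is perfect of odd characteristic $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p\in\mathfrak m^2$;
\item[(ii)] for every $E_n$-ring $R$ and every ring homomorphism $A\to\pi_0R$, all
$R$-modules on which $\mathfrak m$ acts trivially are split.
\end{enumerate}
\end{thm*}

For $n=2$ we do not obtain a full converse, but we show that at odd primes the exponent
$p$ in (b) cannot be lowered to $p-1$. We do not claim that the exponent $4$ is optimal at
the prime $2$.

The first theorem restricts $\pi_0R$ as soon as $R$ is seen by a Morava $K$-theory $K(h)$
with $1\leq h<\infty$.

\begin{cor*}
Let $p$ be odd and let $R$ be an $E_2$-ring with $K(h)_*R\neq0$. Let $I\subseteq\pi_0R$ be
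the ideal of elements which become nilpotent in $K(h)_*R$. Then $p\notin I^{[p]}$. If $R$
is an $E_3$-ring, then $p\notin I^2$.
\end{cor*}

For instance, at heights $h\geq2$ the ring which classifies subgroups of order $p$ in the
Lubin--Tate formal group has no $E_3$-realization.

Like Steinberger, we generate the dual Steenrod algebra from its class of degree one by
Dyer--Lashof operations. We would like to apply these operations in a quotient of $R$ by
$J$, but this quotient is only a module. The main point of the proof is that the image of
its homology in the dual Steenrod algebra is nevertheless closed under the operation that
we need.

\smallskip

The article is organized as follows. In Section \ref{splitting}, we reduce the first
theorem to this closure property, which we prove in Section \ref{lifting}. Section
\ref{converse} contains the converse statements. In Section \ref{examples}, we treat
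valuation rings, Koszul objects and level structures.

\subsection{Notation and conventions}

We work with the $\infty$-categories of \cite{ha} and write $\otimes$ for the smash
product. We put $k=\F_p$, and $H_*$ denotes homology with coefficients in $k$. We regard
$\A=H\F_p\otimes H\F_p$ as an $E_\infty$-$k$-algebra through the left factor. Its homotopy
$\A_*$ is the dual Steenrod algebra.

Modules are right modules unless stated otherwise. For an $E_n$-ring $R$ with $n\geq2$,
they form an $E_{n-1}$-monoidal category under $\otimes_R$, and base change along
$E_n$-maps is monoidal. An element $a\in\pi_0R$ is an endomorphism of the unit $R$, and
$R/a$ is its cofibre. The action of $a$ on a module $X$ is the module map
$1_X\otimes_Ra$. Its underlying map of spectra is multiplication by $a$. The elements
which act trivially on $X$ form an ideal.

We write $\SS\{x,y,\ldots\}$ and $k\{x,y,\ldots\}$ for free $E_n$-algebras. Many of our
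objects carry an additional grading by $\Z^m$, called the \emph{weight}, which introduces
no signs. We write $Y_0$ for the part of weight zero of $Y$.

On a class of degree $2s-1$, we denote by $Q_1$ the Dyer--Lashof operation with values in
degree $2sp-1$. This is $Q^s$ for $p$ odd and $Q^{2s}$ for $p=2$. Formulas involving
operations are understood up to units of $k$.

\section{The splitting theorem}\label{splitting}

\subsection{The main result}

\begin{thm}\label{main}
Let $R$ be an $E_n$-ring and $z_1,\ldots,z_m\in\pi_0R$. Consider one of the following
families $(f_\alpha)$ of monomials in the $z_i$:
\begin{enumerate}
\item[(a)] $n=3$, $p$ is odd, and the $f_\alpha$ are all monomials of a fixed degree
$q\geq2$;
\item[(b)] $n=2$, and the $f_\alpha$ are $z_1^q,\ldots,z_m^q$, where $q=p$ for $p$ odd and
$q=4$ for $p=2$.
\end{enumerate}
Suppose that $p$ lies in the ideal generated by the $f_\alpha$. Then every $R$-module on
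which all $f_\alpha$ act trivially is split.
\end{thm}

This implies the first theorem of the introduction, because a relation $p\in J$ involves
only finitely many elements of $I$.

\subsection{Quotient modules}\label{quotients}

Let $Z=\SS\{z_1,\ldots,z_m\}$, where $z_i$ has degree zero and its weight is the $i$-th
basis vector of $\Z^m$. We define a weighted $Z$-module $N$ with a map $Z\to N$. In case
(a), it is the cofibre of the map $(f_\alpha)\:\bigoplus_\alpha Z\to Z$, where the
generator of the summand $\alpha$ has the weight of $f_\alpha$. In case (b), we put
\[
N=Z/z_1^q\otimes_Z\cdots\otimes_ZZ/z_m^q.
\]
For an $E_n$-ring $B$ under $Z$, we write $\ol B=N\otimes_ZB$. This is a $B$-module under
$B$.

All cells of $N$ except the bottom one have non-zero weight. Hence $\ol C_0=C$ if $C$ is
concentrated in weight zero. In this situation, a weighted $E_n$-map $B\to C$ under $Z$
induces a map
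\[
\rho\:\ol B_0\lra C.
\]
The following closure property will be proved in Section \ref{lifting}.

\begin{prop}\label{closure}
Let $B$ be a weighted $E_n$-$k$-algebra under $k\otimes Z$, and let $B\to\A$ be a map of
weighted $E_n$-$k$-algebras, with $\A$ in weight zero. If $y\in\A_{2s-1}$, $s\geq1$, lies
in the image of $\rho_*$, then so does $Q_1y$.
\end{prop}

\subsection{A criterion for splitting}

The next lemma is a form of the standard Milnor--Moore argument.

\begin{lem}\label{criterion}
Let $Y$ be a connective spectrum with $\pi_0Y=k$, and let $\SS\to Y$ represent $1$. Suppose
that the image of $H_*Y$ under the truncation $Y\to H\F_p$ generates the algebra $\A_*$. If
$X$ is a spectrum such that $X\to X\otimes Y$ has a retraction, then $X$ is split.
\end{lem}

\begin{proof}
Let $T$ be the free $E_1$-ring on the spectrum $Y$ under $\SS$. It is connective, with
$\pi_0T=k$. The truncation extends to a ring map $T\to H\F_p$. The retraction gives a ring
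map from $T$ to the endomorphism ring of $X$.

By assumption, $H_*T\to\A_*$ is a surjection of connected comodule algebras. Therefore
$H_*T\cong\A_*\otimes V$ as comodules, for some graded vector space $V$
\cite[Theorem 4.7]{mm}. The projection $H_*T\to V$ is represented by a map $T\to HV$ to the
split spectrum with homotopy $V$, and this map is an isomorphism on $H_*$. Its cofibre is
bounded below and has homotopy groups killed by $p^2$, so it is zero.

Thus the unit $\SS\to T$ factors through $H\F_p$, and $X$ is a retract of
$H\F_p\otimes X$. A retract of a split spectrum is split: its Hurewicz map is injective,
and a linear retraction $H_*X\to\pi_*X$ is represented by an equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first construct the universal example. Adjoin to $Z$ free generators $b_\alpha$ of
degree zero, the weight of $b_\alpha$ being minus that of $f_\alpha$. Then attach an
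$E_n$-cell of weight zero to kill $p-\sum f_\alpha b_\alpha$. The result is a connective
weighted $E_n$-ring $U$ with
\[
\pi_0U=\Z[z_i,b_\alpha]/\bigl(p-\textstyle\sum f_\alpha b_\alpha\bigr),
\qquad
\pi_0\ol U=k[z_i,b_\alpha]/(f_\alpha).
\]
Put $Y=\ol U_0$. A monomial of weight zero which contains $b_\alpha$ is divisible by
$f_\alpha$. Hence $\pi_0Y=k$.

Sending all $z_i$ and $b_\alpha$ to zero defines a weighted $E_n$-map
$U\to H\pi_0U\to H\F_p$. The associated map $\rho\:Y\to H\F_p$ is the truncation. Let
$V\subseteq\A_*$ be its image in homology. The cofibre of $\rho$ has no homotopy below
degree two, so $V$ contains $\A_1$. By naturality, $V$ is closed under the Bockstein. By
Proposition \ref{closure}, applied to $k\otimes U\to\A$, the odd part of $V$ is closed
under $Q_1$.

Steinberger's calculation \cite[III.2.2, III.2.3]{bmms} states that the conjugates of the
Milnor generators satisfy
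\[
Q_1\bar\tau_i=\bar\tau_{i+1},\quad \beta\bar\tau_{i+1}=\bar\xi_{i+1}
\quad(p\text{ odd}),
\qquad
Q_1\bar\xi_i=\bar\xi_{i+1}\quad(p=2).
\]
So $V$ generates $\A_*$ as an algebra.

Now let $R$ be as in the theorem and let $X$ be a module on which all $f_\alpha$ act
trivially. A relation $p=\sum f_\alpha b_\alpha$ in $\pi_0R$ gives an $E_n$-map $U\to R$
under $Z$, where we forget the weights. We obtain a map $Y\to\ol R$ under $\SS$.

The map $X\to X\otimes_R\ol R$ has a retraction. In case (a), its target is the cofibre of
a null map $\bigoplus_\alpha X\to X$. In case (b), each $X\to X\otimes_RR/z_i^q$ has an
$R$-linear retraction, and we apply these for $i=1,\ldots,m$ in turn. The composite
\[
X\otimes Y\lra X\otimes\ol R\lra X\otimes_R\ol R\lra X
\]
is then a retraction as in Lemma \ref{criterion}. Hence $X$ is split. \hfill\qed

\section{The lifting of Dyer--Lashof operations}\label{lifting}

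In this section we prove Proposition \ref{closure}. Everything is $k$-linear, and we write
$Z$ and $N$ for $k\otimes Z$ and $k\otimes N$.

\subsection{Free algebras}\label{free}

We recall Cohen's description of the homotopy of a free $E_n$-$k$-algebra
\cite[III.1--3]{clm}, see also \cite[\S16]{gkrw}. We call the free generators
\emph{letters}. The homotopy is graded by the number of occurrences of each letter. It
carries a bracket of degree $n-1$ which is a derivation in each variable.

As an algebra, the homotopy is free graded commutative for $p$ odd and polynomial for
$p=2$. Its \emph{algebra generators} are certain Lie words in the letters, including the
letters themselves, together with certain iterated operations on these words. Each
operation multiplies the number of occurrences of every letter by $p$. On a class of
degree $d$, the operations which occur in our cases are as follows.
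\begin{itemize}
\item For $n=2$ and $p=2$, there is one operation $\xi$, with values in degree $2d+1$.
\item For $n=2$ and $p$ odd, there are operations $\xi$ and $\zeta$, with values in degrees
$pd+p-1$ and $pd+p-2$. They are defined for odd $d$.
\item For $n=3$ and $p$ odd, the operations have values in degrees $pd+j(p-1)-\delta$,
where $\delta\in\{0,1\}$, $j\in\{1,2\}$ and $j\equiv d\bmod2$.
\end{itemize}
In an $E_\infty$-algebra, the operation $\xi$ for $n=2$ agrees with $Q_1$. For $n=3$ and
$d=2s-2$, the operation with $j=2$ and $\delta=0$ agrees with $Q^s$. For $n=2$ and $p$ odd,
the brackets $[z_i,z_j]$ with $i\leq j$ of letters of degree zero are exterior generators.

The \emph{excess} $e(\mu)$ of a homogeneous class $\mu$ is its degree minus the sum of the
degrees of its letters. Suppose that the letters include $z_1,\ldots,z_m$, of degree zero.
We write $\ell(\mu)$ for the total number of occurrences of the $z_i$ in $\mu$. Both $e$
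and $\ell$ are additive under products.

\begin{lem}\label{count}
Let $\mu$ be an algebra generator other than $z_1,\ldots,z_m$.
\begin{enumerate}
\item[(i)] If $n=3$ and $p$ is odd, then $\ell(\mu)\leq e(\mu)$.
\item[(ii)] If $n=2$, then $\ell(\mu)\leq2e(\mu)$. For $p$ odd, equality holds only if
$\mu$ is a letter or a bracket $[z_i,z_j]$.
\end{enumerate}
\end{lem}

\begin{proof}
A Lie word with $t$ letters has excess $(n-1)(t-1)$. This gives the assertions for Lie
words. An operation multiplies $\ell$ by $p$ and replaces $e$ by a number larger than $pe$.
It therefore preserves the inequalities and makes them strict.

It remains to consider a single operation applied to some $z_i$. For $n=3$, the result has
$\ell=p$ and $e\geq2p-3\geq p$. For $n=2$ and $p=2$, it has $\ell=2$ and $e=1$. For $n=2$
and $p$ odd, there is no such operation.
\end{proof}

\subsection{The case $n=3$}

Let $x\in\pi_{2s-1}\ol B_0$ be a class with $\rho_*x=y$. By the definition of $N$, it is
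given by classes $a_\alpha\in\pi_{2s-2}B$ and a null-homotopy of $\sum f_\alpha a_\alpha$.
The weight of $a_\alpha$ is minus that of $f_\alpha$. Let $F=k\{z_i,a_\alpha\}$, and let
$B'$ be the pushout of weighted $E_3$-algebras
\[
k\longleftarrow k\{c\}\lra F,\qquad c\longmapsto\textstyle\sum f_\alpha a_\alpha.
\]
Then $x$ is the image of a tautological class under a map $B'\to B$.

The letters of $F$ have non-zero weight, so $F\to\A$ factors through the augmentation of
$F$. Hence $B'\to\A$ factors through the pushout of $k\leftarrow k\{c\}\to k$. This pushout
is $k\{u\}$, where $u$ is the suspension of $c$. The tautological class maps to $u$, and
so $u$ maps to $y$.

Let $\theta\in\pi_{2sp-2}k\{c\}$ be the operation with $j=2$ and $\delta=0$ applied to
$c$. Its image $\theta_F\in\pi_*F$ has $\ell=pq$ and $e=2p-2$. By Lemma \ref{count}(i), the
number of factors $z_i$ in each monomial of $\theta_F$ is at least
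\[
pq-(2p-2)=q+(p-1)(q-2)\geq q.
\]
Therefore $\theta_F=\sum f_\alpha\theta_\alpha$ for suitable $\theta_\alpha\in\pi_*F$, with
each summand of weight zero.

The factorization $k\{c\}\to k\to B'$ provides a null-homotopy of $\theta_F$ in $B'$.
Together with the $\theta_\alpha$, it defines a class $x'\in\pi_{2sp-1}\ol{B'}_0$. This
construction involves the choice of a homotopy in $F$, which does not affect the image of
$x'$ in $k\{u\}$ because $\pi_{2sp-1}k=0$. That image is the difference of the two
null-homotopies of $\theta$ given by $k\leftarrow k\{c\}\to k$. In other words, it is the
homology suspension of $\theta$.

In the free $E_\infty$-algebra on $c$, the class $\theta$ becomes $Q^sc$. Since
Dyer--Lashof operations commute with suspension, the image of $x'$ in the free
$E_\infty$-algebra on $u$ is $Q^su=Q_1u$. The map $k\{u\}\to\A$ factors through this
algebra. So $x'$ maps to $Q_1y$, which proves Proposition \ref{closure} in case (a).
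\hfill\qed

\subsection{The case $n=2$}

The class $\theta$ does not exist in a free $E_2$-algebra. We use a spectral sequence
instead, together with the invariance of $z^q$ under infinitesimal translations.

Let $M=\Sigma^{2s-1}N^\vee$, where $N^\vee$ is the left $Z$-module dual to $N$. A class
$x\in\pi_{2s-1}\ol B_0$ is a weighted module map $M\to B$. Let $L$ be left adjoint to the
forgetful functor from $E_2$-algebras under $Z$ to left $Z$-modules. Then $x$ is the image
of a tautological class under a map $L(M)\to B$. We may therefore assume that $B=L(M)$ and
that $x$ is tautological.

The module $M$ has one cell $a_S$ for each subset $S\subseteq\{1,\ldots,m\}$. Its degree is
$2s-1-|S|$, and its weight is minus that of $\prod_{i\in S}z_i^q$. We write
$u=a_\emptyset$ for the top cell and $a_i=a_{\{i\}}$. The functor $L$ turns these cells
into $E_2$-cells. Give $Z$ filtration zero and $a_S$ filtration $m-|S|$. The attaching
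maps lower the filtration, so $B$ is an increasingly filtered $E_2$-algebra with
\[
\gr B=k\{z_i,a_S\}.
\]
Put $P=\pi_*\gr B$. In the spectral sequence of $B$, the differential $d^1$ on $P$ is a
derivation for the product and for the bracket; see \cite[\S\S6, 10, 16]{gkrw} for these
standard facts. It vanishes on $\pi_*Z$, and
\begin{equation}\label{done}
d^1a_S=\sum_{i\notin S}\pm z_i^q\,a_{S\cup\{i\}}.
\end{equation}
The ideal $\mathfrak a=(z_1^q,\ldots,z_m^q)$ of $P$ is closed under brackets with arbitrary
elements, because $[z_i^q,-]=0$.

Filter $\ol B=N\otimes_ZB$ by the filtration of $B$ alone, and let $E^r$ be the resulting
spectral sequence. The $z_i^q$ form a regular sequence in $P$. Hence
\[
E^1=P/\mathfrak a,
\]
and $B\to\ol B$ induces the projection. All these objects are also graded by the number of
letters of the form $a_S$, which we call the \emph{length}. In each length the filtration
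is finite, so the spectral sequence converges.

Put $\omega=(z_1\cdots z_m)^{q-1}$. Multiplication by $\omega$ is a filtered self-map of
$\ol B$. On $E^1$ it annihilates the ideal $(z_1,\ldots,z_m)$.

\begin{lem}\label{translation}
There is a filtered self-map $\partial$ of $\ol B$, of degree zero, such that
$\partial(\omega\cdot\xi u)=\xi u$ in $E^1$.
\end{lem}

\begin{proof}
Let $\Lambda=k[t_1,\ldots,t_m]/(t_1^q,\ldots,t_m^q)$, where $t_i$ has the weight of $z_i$
and has degree and filtration zero. Consider the inclusion $\iota\:Z\to Z\otimes\Lambda$
and the $E_2$-map $\varphi\:Z\to Z\otimes\Lambda$ with $\varphi(z_i)=z_i+t_i$. In $\pi_0$
we have $\varphi(z_i^q)=\iota(z_i^q)$. So the two base changes of $Z/z_i^q$ are equivalent,
by a map which is the identity on each cell. Tensoring these equivalences gives
$\varphi^*N\simeq\iota^*N$, compatibly with the cell filtrations and again the identity on
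each cell.

Dualizing and using the universal property of $L$, we extend $\varphi$ to a filtered
$E_2$-map $\Phi\:B\to B\otimes\Lambda$ with $(\gr\Phi)(a_S)=a_S$. The same equivalence
extends $\Phi$ to a filtered map $\ol B\to\ol B\otimes\Lambda$. Let $\partial$ be the
coefficient of $(t_1\cdots t_m)^{q-1}$ in this map. The assertion follows from
\[
(\gr\Phi)(\omega\cdot\xi u)=\prod_i(z_i+t_i)^{q-1}\cdot\xi u.\qedhere
\]
\end{proof}

\begin{lem}\label{permanent}
The class $\xi u\in E^1$ is a permanent cycle.
\end{lem}

\begin{proof}
We begin with $d^1$. The cell $u$ is attached along a class of filtration $m-1$. This gives
a filtered map to $B$ from the algebra obtained by attaching a cell $u$ to $k\{c\}$ along
$c$. In the associated graded $k\{c,u\}$ of that algebra, $d^1(\xi u)$ contains the letter
$c$ once and the letter $u$ exactly $p-1$ times. It is therefore a polynomial in Lie
words, and each of its terms involves $c$. The class $c$ maps into $\mathfrak a$ by
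\eqref{done}. So $d^1(\xi u)\in\mathfrak a$, which means that it vanishes in $E^1$.

Suppose now that $\xi u$ survives to $E^r$, where $r\geq2$. Then so does
$\omega\cdot\xi u$, and Lemma \ref{translation} gives
\[
d^r(\xi u)=\partial\,d^r(\omega\cdot\xi u)=\partial\bigl(\omega\cdot d^r(\xi u)\bigr).
\]
It thus suffices to prove that $\omega\cdot d^r(\xi u)=0$.

The class $d^r(\xi u)$ is represented by a combination of monomials $\mu$ of length $p$,
weight zero, filtration $pm-r$ and degree $2sp-2$. The filtration shows that the sizes
$|S|$ of the $p$ letters $a_S$ of $\mu$ add up to $r$. The weight and the degree then give
\[
\ell(\mu)=qr,\qquad e(\mu)=p-2+r.
\]
Monomials with a factor $z_i$ are annihilated by $\omega$. If $\mu$ has no such factor,
then Lemma \ref{count}(ii) implies
\begin{equation}\label{slope}
qr\leq2(p-2+r).
\end{equation}
For $p=2$ and $q=4$, this is impossible.

For $p$ odd, \eqref{slope} forces $r=2$ and is then an equality. So $\mu$ is a product of
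$p$ letters $a_S$ and $p$ brackets $[z_i,z_j]$. Since $\mu$ has weight zero and $r=2$, at
most two different $z_i$ occur. The brackets are exterior generators, so there are at
most three of them. This finishes the proof for $p\geq5$.

There remains the case $p=3$, $r=2$. As $u$ is an exterior generator, we have
\[
d^2(\omega\cdot\xi u)=\sum_{i<j}c_{ij}\,u\,\nu_{ij},\qquad
\nu_{ij}=\omega\,a_ia_j[z_i,z_i][z_i,z_j][z_j,z_j],
\]
with $c_{ij}\in k$. We use one more translation. Let $\Lambda'=k\oplus kt$ be the trivial
square-zero extension in which $t$ has the degree, weight and filtration of $u$. Add to
the canonical map $M\to B\otimes\Lambda'$ the projection of $M$ onto its top cell, followed
by $u\mapsto t$. We obtain a filtered $E_2$-map $B\to B\otimes\Lambda'$ under $Z$. On the
associated graded, it sends $u$ to $u+t$ and fixes the other letters.

The coefficient of $t$ is a self-map $\partial'$ of the spectral sequence, up to a shift,
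and on $E^1$ it is induced by a derivation of $P$. It sends $u\nu_{ij}$ to $\pm\nu_{ij}$.
It annihilates $\omega$. It also annihilates $\xi u$, since $k\{u\}$ has no class with two
letters and excess two. It follows that $\sum\pm c_{ij}\nu_{ij}=0$ in $E^2$.

In length two, every monomial is a product of Lie words and a class from $\pi_*Z$. By
\eqref{done}, the differential $d^1$ therefore vanishes on this part of $E^1$. So the
$\nu_{ij}$ are linearly independent in $E^2$, and all $c_{ij}$ are zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure} in case (b)]
By Lemma \ref{permanent}, there is a class $x'\in\pi_{2sp-1}\ol B_0$ of length $p$ with
leading term $\xi u$.

Let $C$ be an $E_2$-algebra concentrated in weight zero. The space of weighted maps
$Z\to C$ is contractible, and $\ol C_0=C$. So a weighted map $B\to C$ is the same as a
class of degree $2s-1$ in $C$. In particular, $B\to\A$ factors as $B\to k\{u\}\to\A$, where
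$u$ maps to $y$. The first map is filtered, and it sends all letters except $u$ to zero.

The part of length $p$ of $k\{u\}$ lies in a single filtration. Hence the image of $x'$ in
$k\{u\}$ is $\xi u$, and its image in $\A$ is $Q_1y$.
\end{proof}

\section{The converse statements}\label{converse}

\subsection{The criterion for $n\geq3$}

\begin{thm}\label{iff}
Let $3\leq n\leq\infty$, and let $\mathfrak m$ be a maximal ideal of a commutative ring $A$
such that $\kappa=A/\mathfrak m$ is perfect of odd characteristic $p$. Then
$p\in\mathfrak m^2$ if and only if, for every $E_n$-ring $R$ and every ring homomorphism
$A\to\pi_0R$, all $R$-modules on which $\mathfrak m$ acts trivially are split.
\end{thm}

\begin{proof}
If $p\in\mathfrak m^2$, we apply Theorem \ref{main}(a) with $q=2$.

Suppose that $p\notin\mathfrak m^2$. Choose an ideal $\mathfrak n$ between $\mathfrak m^2$
and $\mathfrak m$ such that $p$ is a $\kappa$-basis of $\mathfrak m/\mathfrak n$. Then
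$A/\mathfrak n$ is local with maximal ideal $(p)$, and $p\neq0=p^2$ in it. As $\kappa$ is
perfect, $A/\mathfrak n\cong W(\kappa)/p^2$.

Let $R'$ be the $E_\infty$-ring obtained from $\SS$ by attaching a cell to kill $p^2$. Let
$\SS_W$ be the $E_\infty$-ring of spherical Witt vectors of $\kappa$
\cite[Example 5.2.7]{ell}. It is the $p$-completion of a wedge of copies of $\SS$, and
$\pi_0\SS_W=W(\kappa)$. Put $R=\SS_W\otimes R'$, so that $\pi_0R\cong A/\mathfrak n$. Since
$p$ is odd, $\mathfrak m$ acts trivially on $R/p=\SS/p\otimes R$. This spectrum is a wedge
of copies of $R'/p$, so it suffices to show that $R'/p$ is not split.

The $E_\infty$-$k$-algebra $k\otimes R'$ is free on a class of degree one. This class comes
from $H_1(\SS/p^2)$ and so has trivial Bockstein. As the Bockstein is injective on $\A_1$,
the class maps to zero under the truncation $R'\to H\F_p$. The truncation is an
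$E_\infty$-map, so the image of $H_*R'$ in $\A_*$ is $k$.

The truncation of $R'/p$ factors as
\[
\SS/p\otimes R'\lra H\F_p\otimes H\F_p\lra H\F_p.
\]
Its image in homology therefore lies in degrees at most one. If $R'/p$ were split, this
map would have a section.
\end{proof}

\subsection{The exponent for $n=2$}

The following example is a topological Hochschild cohomology spectrum of $KU/p$. Such
spectra were computed by Angeltveit \cite{angeltveit}, and Basu \cite{basu} treated the
corresponding homology by means of Thom spectra. The example is essentially theirs. We
include an argument for the part that we need.

\begin{prop}\label{sharp}
Let $p$ be odd. There is an $E_2$-ring $R$ with an element $z\in\pi_0R$ such that
$p\in(z^{p-1})$ and $R/z$ is not split.
\end{prop}

Here $z^2$, and hence $z^{p-1}$, acts trivially on $R/z$; see the proof of Lemma
\ref{koszul} below. So Theorem \ref{main}(b) fails for $q=p-1$, and Theorem \ref{main}(a)
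fails for $n=2$.

\begin{proof}
Let $E=KU^\wedge_p$ and $K=\mathbb CP^\infty$, so that $E^0K=\Z_p[[z]]$. For a pointed map
$f\:K\to B^2GL_1E$, consider
\[
K\times S^2\lra B^2GL_1E,\qquad(x,v)\longmapsto f(xv)-f(x),
\]
formed with the group structure of $K\supseteq S^2$. Its adjoint is a unit $g_f\in E^0K$.
The homomorphism $f\mapsto g_f$ is induced by a stable map
$\Sigma^2\Sigma^\infty_+K\to\Sigma^\infty K$ which has degree $r+1$ on the cells of
dimension $2r+2$.

The spectrum of units of $E$ has even homotopy, so its Atiyah--Hirzebruch spectral sequence
for $K$ collapses. Hence there is an $f$ with $g_f(0)=1-p$. Also, for $r\geq1$ and
$c\in\Z_p$, there is an $f$ with $g_f\equiv1+(r+1)cz^r\bmod z^{r+1}$. Adding such maps for
$r=1,\ldots,p-2$, we find an $f$ with
\[
g_f\equiv1-p\mod z^{p-1}.
\]

The map $f$ classifies a local system $\mathcal L$ on $K$ of presentable $E$-linear
$\infty$-categories, each equivalent to the category of $E$-modules. Let $\mathcal C$ be
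its colimit, with structure functors $i_x\:\mathcal L_x\to\mathcal C$. The endomorphisms of
the identity of $\mathcal C$, as an $E$-linear functor, form an $E_2$-$E$-algebra $R$. As
an $E_1$-algebra, $R=\lim_{x\in K}\End(i_x)$.

By the formula for left Kan extensions, $\End(i_x)$ is the colimit over
$\Omega_xK\simeq S^1$ of the holonomy of $\mathcal L$. This holonomy is a local system of
$E$-modules with fibre $E$ and monodromy $g_f(x)$. So, naturally in $x$, the unit
$E\to\End(i_x)$ is the cofibre of $1-g_f(x)$. Passing to the limit over $K$, we obtain a
ring isomorphism
\[
\pi_0R\cong\Z_p[[z]]/(1-g_f).
\]
Thus $p\in(z^{p-1})$, and $z$ is not a unit. So $R/z$ is a non-zero $E$-module. It cannot
be split, because $E\otimes H\F_p=0$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Valuation rings}

When $J=(p)$, the theorem applies to the whole mod $p$ reduction of $R$.

\begin{cor}
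Let $p$ be odd and let $\mathcal O$ be a discrete valuation ring in which $p$ has finite
valuation $e\geq1$. Let $R$ be an $E_n$-ring with a ring homomorphism
$\mathcal O\to\pi_0R$. Suppose that $n\geq3$ and $e\geq2$, or that $n\geq2$ and $p$ divides
$e$. Then $X/p$ is split for every $R$-module $X$.
\end{cor}

\begin{proof}
Let $\varpi$ be a uniformizer. Then $\varpi^e$ is a unit multiple of $p$, so it acts
trivially on $X/p$. Apply Theorem \ref{main}(a) with $z_1=\varpi$ and $q=e$, or Theorem
\ref{main}(b) with $z_1=\varpi^{e/p}$.
\end{proof}

\subsection{Koszul objects}

Every $E_2$-ring has natural modules to which Theorem \ref{main} applies. For
$z_1,\ldots,z_m\in\pi_0R$, put
\[
X(z)=\SS/p\otimes R/z_1\otimes_R\cdots\otimes_RR/z_m.
\]
From now on, $q=p$ for $p$ odd and $q=4$ for $p=2$.

\begin{lem}\label{koszul}
Each $z_i^q$ acts trivially on $X(z)$. If $R$ is an $E_3$-ring and $p$ is odd, then each
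$z_i$ acts trivially on $X(z)$.
\end{lem}

\begin{proof}
An endomorphism of $R/z_j$ has square zero if its composites with $R\to R/z_j$ and with
$R/z_j\to\Sigma R$ both vanish. This applies to the action of $z_j$. It also applies to
$1\otimes_Ra-a\otimes_R1$ for every $a\in\pi_0R$.

Moving $z_i$ across the factors $R/z_m,\ldots,R/z_{i+1}$, we write its action as a sum of
square-zero endomorphisms of different tensor factors. These commute. So the action of
$z_i^q$ is divisible by $q!$, which annihilates the identity of $\SS/p$.

For an $E_3$-ring, the category of modules is braided. It therefore suffices to show that
$z$ acts trivially on $R/z$ after inverting $2$. We may assume that $R=\SS\{z\}$, with $z$
of weight one. The action of $z$ factors through the top cell of $R/z$, by an element of
weight two in $\pi_1(R/z)$. The part of weight two of $R/z$ is
$\Sigma^\infty\mathbb RP^2$, which vanishes after inverting $2$.
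\end{proof}

\begin{cor}\label{chromatic}
Let $R$ be an $E_2$-ring with $K(h)_*R\neq0$, where $1\leq h<\infty$. Let
$I\subseteq\pi_0R$ be the ideal of elements which become nilpotent in $K(h)_*R$. Then
$p\notin I^{[q]}$. If $R$ is an $E_3$-ring and $p$ is odd, then $p\notin I^2$.
\end{cor}

\begin{proof}
Otherwise, Theorem \ref{main} and Lemma \ref{koszul} give $z_1,\ldots,z_m\in I$ such that
$X(z)$ is split. Then $K(h)_*X(z)=0$. On the other hand, $p$ and the $z_i$ act nilpotently
on the $K(h)$-homology of every $R$-module. A nilpotent endomorphism of a non-zero group is
not invertible. Forming the cofibres one at a time, we get $K(h)_*X(z)\neq0$.
\end{proof}

\subsection{Level structures}

Let $p$ be odd and let $E$ be a Lubin--Tate spectrum of height $h$. Let $D$ be a finite
local $E_0$-algebra with maximal ideal $\mathfrak m$. By an \emph{$E_n$-realization} of
$D$ we mean an $E_n$-ring $R$ with $K(h)_*R\neq0$, a map of homotopy ring spectra $E\to R$
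and an isomorphism of $E_0$-algebras $D\cong\pi_0R$.

\begin{cor}
If $D$ has an $E_3$-realization, then $p\notin\mathfrak m^2$. If $D$ has an
$E_2$-realization, then $p\notin\mathfrak m^{[p]}$.
\end{cor}

\begin{proof}
The maximal ideal of $E_0$ maps to zero in $K(h)_*E$, and it generates an
$\mathfrak m$-primary ideal of $D$. So $\mathfrak m$ lies in the ideal $I$ of Corollary
\ref{chromatic}.
\end{proof}

\begin{exmp}
Suppose that $D=E_0[[y]]/(g)$, where $g(0)=p$ and $g$ has finite Weierstrass degree at
least two. The linear coefficient of $g$ is not a unit, so
$p\in y\mathfrak m\subseteq\mathfrak m^2$. Hence $D$ has no $E_3$-realization. This applies
to the ring classifying points of exact order $p$, where $g=[p](y)/y$. For $h\geq2$ it also
applies to the ring classifying subgroups of order $p$, which has such a presentation of
degree $(p^h-1)/(p-1)$, see \cite{strickland}.
\end{exmp}

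\begin{exmp}
Let $D=E_0[[x]]/\bigl([p^2](x)/[p](x)\bigr)$ be the ring classifying points of exact order
$p^2$. In $D$, the element $p$ is divisible by $[p](x)$, and $[p](x)\in(px,x^p)$. As $D$ is
local, it follows that $p\in(x^p)$. Hence $D$ has no $E_2$-realization, at any height.
\end{exmp}

\end{document}
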